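\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Brick complexity of geometric three-manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martelli and Petronio approximated Matveev's complexity from above by functions
$c_n$, defined by assembling a $3$-manifold from `bricks', and they computed
$c_0,\ldots,c_9$ on Seifert manifolds, torus bundles, and closed hyperbolic
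manifolds. We give a much shorter proof of their formulae. Starting from the
same list of bricks and the same classification of the fillings of the
chain-link, we show by local moves that a cheapest assembling is cut by
incompressible tori into filled bricks. The Seifert formula then follows from
one linear identity, valid in the toroidal and atoroidal cases alike. The
argument also covers the Sol manifolds that are not torus bundles.
\end{abstract}

\tableofcontents

\section*{Introduction}
Matveev's complexity $c(M)$ of a closed $3$-manifold~\cite{Mat} counts the
vertices of a smallest simple spine, and it is notoriously hard to compute.
Martelli and Petronio showed in~\cite{MP1} that irreducible manifolds can be
assembled efficiently from certain \emph{bricks}, and they listed the bricks of
complexity at most $9$. In~\cite{MP2} they defined $c_n(M)\ge c(M)$ as the cost
of the cheapest assembling of $M$ from bricks of complexity at most $n$. Their
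main result~\cite[Theorems 1.11 and 1.15]{MP2} is the exact value of $c_n$, for
$n\le 9$, on Seifert manifolds, torus bundles, and hyperbolic manifolds. We
reprove it here in full, as Theorems~\ref{main:teo} and~\ref{hyp:teo}.

The resulting upper bound on the complexity of a Seifert manifold was later
obtained more directly by Cattabriga, Matveev, Mulazzani, and
Nasybullov~\cite{CMMN}. It has been extended to manifolds with
boundary~\cite{FW} and to graph manifolds~\cite{CM}. These papers construct
spines. They do not address the harder half of the result, that no assembling
does better, and for this half we know of no proof other than the original one.
Whether the formulae give $c(M)$ itself is a different question, settled only
for special families, see for instance~\cite{JRT,HS}. We do not touch it.

Our proof rests on one change of viewpoint. We forget the markings of the solid
tori in an assembling, give each solid torus the \emph{negative} weight $-1$,
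and charge each gluing a distance in the Farey tree. The cost so defined is a
lower bound for the true one, and it behaves well under cut-and-paste. A brick
that is filled in a degenerate way can always be replaced by something cheaper,
so in a cheapest configuration the filled bricks have incompressible boundary.
Classical topology then says what they are.

Several parts of the original argument become unnecessary: the structure of
minimal skeleta and the collapsing lemma for the brick $B_1$, the notion of an
integer well-behaved on tori, the assemblings with a centre, the calculus of
degenerate slopes, and the separate treatment of atoroidal Seifert manifolds.
Skeleta and marked solid tori of large complexity never appear. A finite check
remains for the hyperbolic bricks, but it takes eight substitutions
(Table~\ref{cost:table}) and twelve closed manifolds (Table~\ref{closed:table}).

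Besides classical facts, we use the same two external inputs as~\cite{MP2}: the
computer census of bricks~\cite{MP1}, and the purely topological classification
of the non-hyperbolic fillings of the chain-link~\cite{MP3}. From~\cite{MP2} we
take the definitions and the coordinates of the bricks, but none of the lemmas.
We do owe it several ideas: the use of the Farey tree (for flips see
also~\cite{Ani}), the comparison of an exceptional filling with a graph
manifold, the twisting number of a marking that contains a fibre, and the
special r\^ole of the twisted $I$-bundle over the Klein bottle. The moves in
Lemma~\ref{B4:lem} are Waldhausen's reductions of a graph structure~\cite{Wal},
with the cost recorded.

\vspace{.4cm}

Section~\ref{statements:sec} contains the statements,
Section~\ref{bricks:sec} the definition of $c_n$ and the two inputs, and
Section~\ref{farey:sec} the little we need on the Farey tree. The
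simplification is carried out in Section~\ref{layout:sec}. The hyperbolic
formulae are deduced in Section~\ref{hyp:sec} and all the others in
Section~\ref{seifert:sec}.

\section{Values of the complexities}\label{statements:sec}

\paragraph{Terminology}
Manifolds are compact, connected, and orientable. A \emph{lens space} is an
$L_{p,q}$ with $p\ge3$ and $0<q<p$, and $T_A$ is the torus bundle with monodromy
$A\in\mathrm{SL}_2(\Z)$. A closed Seifert manifold is \emph{genuine} if it is
not $S^3$, $\RP^3$, a lens space, or a torus bundle.

Take an oriented circle bundle over a surface with boundary, and a section. On a
boundary torus let $(a,f)$ be a positive homology basis with $a$ in the section
and $f$ a fibre. We give the slope $pa+qf$ the \emph{coordinate} $q/p$, so the
fibre is $\infty$. Changing the section adds to the coordinates on the boundary
tori arbitrary integers with sum zero. Reversing the orientation changes all
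signs. We write
$$\big(F,(p_1,q_1),\ldots,(p_k,q_k),t\big),\qquad 0<q_i<p_i,$$
for the filling along $q_1/p_1,\ldots,q_k/p_k,t$ of the bundle over a closed
surface $F$ minus $k+1$ discs. Orientation reversal replaces $q_i$ by $p_i-q_i$
and $t$ by $-t-k$, so we always assume $t\ge-k/2$. The following facts are
classical, see~\cite{Hat}, \cite[Chapter VI]{Jaco}, and~\cite{Sco}.

\begin{prop}\label{classical:prop}
\begin{enumerate}
\item A closed manifold has at most one set of Seifert parameters with
$k>\chi(F)$, up to order and orientation reversal. If it has one, it is not
$S^3$, $\RP^3$, or a lens space.
\item A union of disjoint incompressible tori in a closed irreducible Seifert
manifold is isotopic to a vertical or a horizontal surface. In the second case
the manifold and its base orbifold are flat, and the tori cut the manifold into
$I$-bundles. The only flat manifold that is not a torus bundle is
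$\big(\RP^2,(2,1),(2,1),-1\big)$.
\item A Seifert manifold with non-empty boundary has one fibration up to isotopy,
unless it is the solid torus, $T\times I$, or the twisted $I$-bundle over the
Klein bottle. The last one has two: over the disc with two exceptional fibres of
order $2$, and over the M\"obius strip with none.
\item $L_{p,q}=L_{p,q'}$ if and only if $q'\equiv\pm q^{\pm1}\pmod p$, and
$T_A=T_{A'}$ if and only if $A'$ is conjugate to $A^{\pm1}$ in $\GL_2(\Z)$.
\end{enumerate}
\end{prop}

\paragraph{Pairs and matrices}
For coprime integers, $|p,q|$ is defined by $|1,0|=|0,1|=|1,1|=0$, by
$|-p,-q|=|p,q|$, and by
$$|p+q,q|=|p,p+q|=|p,-q|=|p,q|+1\qquad\text{for }p,q>0.$$
Set $S_1=\mat1{-1}0{-1}$, $S_2=\mat{-1}0{-1}1$, $S_3=\mat0110$, and
$J=\mat{-1}001$. Lemma~\ref{farey:lem} shows that every $A\in\GL_2(\Z)$ has an
expression
\begin{equation}\label{word:eqn}
A=\pm S_{i_0}JS_{i_1}J\cdots JS_{i_m}S_1^e,\qquad
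i_1,\ldots,i_{m-1}\in\{1,2\},\quad e\in\{0,1\},
\end{equation}
and that $|A|=m$ depends on $A$ only. The minimum of $|\cdot|$ on the conjugacy
class of $A$ is denoted by $\|A\|$.

\paragraph{Non-hyperbolic case}
To a set of Seifert parameters we associate the number
$$\Phi=\max\{0,\,t-1+\chi(F)\}+6\big(1-\chi(F)\big)+\sum_{i=1}^k\big(|p_i,q_i|+2\big).$$

\begin{teo}\label{main:teo}
Let $M$ be closed and irreducible, and let $0\le n\le9$.
\begin{enumerate}
\item If $M$ is $S^3$, $\RP^3$, or $L_{3,1}$, then $c_n(M)=0$.
\item If $M=L_{p,q}$ with $p>3$, then $c_0(M)=\infty$ and $c_n(M)=|p,q|-2$ for
$n\ge1$.
\item If $M=T_A$ and $\|A\|\le1$, then $c_n(M)=6$, also for $n>9$. If
$\|A\|\ge2$, then $c_0(M)=\infty$ and $c_n(M)=\|A\|+5$ for $n\ge1$.
\item Let $M$ be a genuine Seifert manifold, with parameters such that
$k>\chi(F)$, which is not a closed brick of complexity at most $9$. Then
$c_n(M)=\infty$ for $n\le2$ and $c_n(M)=\Phi$ for $n\ge3$, with one exception: if
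$$M=\big(S^2,(2,1),(3,1),(p,q),-1\big),\qquad p/q>5,$$
then $c_8(M)=c_9(M)=\Phi-1=|p,q|+2$.
\end{enumerate}
\end{teo}

The closed bricks in point 4 are $19$ members of the family $\mathcal M^*$ of
genuine manifolds $\big(S^2,(2,1),(i,1),(j,1),-1\big)$. The whole of
$\mathcal M^*$ is excluded from~\cite[Theorem 1.11]{MP2}, so our statement
contains that one.

\paragraph{Hyperbolic case}
Let $N=M6^3_1$ be the exterior of the chain-link with three components, as
in~\cite{MP2,MP3}. Slopes on $\partial N$ are given by their surgery
coefficients, which are preserved by symmetries realizing all permutations of
the cusps. The filling $N(1,-4)$ is $M2^1_2$, the sister of the figure-$8$ knot.
For $\alpha_i=p_i/q_i$ set
$$h(\alpha_1,\alpha_2,\alpha_3)=g+\sum_{i=1}^3|p_i+2q_i,q_i|,$$
where, up to permutation,
$$g=\begin{cases}
2&\text{if }\alpha_1=1,\ \alpha_2\in\{-4,-5\},\ \alpha_3>-1,\\
4&\text{if }\alpha_1=1,\ \alpha_2\in\{-4,-5\},\ \alpha_3<-1,\\
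6&\text{if }\alpha_i>-2\text{ and }\alpha_i\ne1\text{ for all }i,\\
5&\text{otherwise.}
\end{cases}$$

\begin{teo}\label{hyp:teo}
Let $M$ be closed and hyperbolic. Then $c_n(M)=\infty$ for $n\le7$, and
\begin{align*}
c_8(M)&=\min\big\{7+|p,-q|:\ M=N(1,-4,p/q)\big\},\\
c_9(M)&=\min\big\{h(\alpha_1,\alpha_2,\alpha_3):\ M=N(\alpha_1,\alpha_2,\alpha_3)\big\},
\end{align*}
where $\min\emptyset=\infty$.
\end{teo}

\section{Bricks and their fillings}\label{bricks:sec}

\paragraph{Assemblings}
A \emph{marking} of a torus is a $\theta$-graph whose complement is a disc, up
to isotopy. We identify it with the three slopes it contains. These can be any
three slopes that meet pairwise once, and a \emph{flip} changes exactly one of
them. Given coordinates on the torus, we set
$$\tau_i=\{i,i+1,\infty\},\qquad \sigma=\tau_{-2},$$
and we call $i+\frac12$ the \emph{height} of $\tau_i$.

An \emph{assembling} glues two manifolds with marked boundary along a pair of
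tori, matching the markings. A \emph{self-assembling} glues two boundary tori of
one manifold, matching the markings up to at most one flip. A \emph{realization}
of $M$ is an assembling of bricks of complexity at most $n$, followed by
self-assemblings. Its cost is the sum of the complexities of the bricks, plus
$6$ for each self-assembling. For $M$ closed and irreducible, $c_n(M)$ is the
least cost of a realization, or $\infty$ if there is none.

\paragraph{The list of bricks}
All we need to know about bricks is their list. Let $P$ be the product of a pair
of pants and a circle. In $P(x,y,z)$ and $N(x,y,z)$, an entry that is a slope
indicates a filling, and an entry that is a $\theta$-graph indicates a marking.

\begin{teo}[\cite{MP1}]\label{census:teo}
The bricks of complexity at most $9$ are $19$ closed ones, which belong to
$\mathcal M^*$ and have positive complexity, and the following:
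\begin{center}
\begin{tabular}{c|l|c}
brick & description & complexity\\\hline
$B_0$ & $T\times I$ with parallel markings & $0$\\
$B_1$ & solid torus whose marking contains the meridian & $0$\\
$B_2$ & solid torus whose marking needs one flip to contain it & $0$\\
$B_3$ & $T\times I$ with markings that differ by a flip & $1$\\
$B_4$ & $P(\tau_0,\tau_0,\tau_{-1})$ & $3$\\
$B_5$ & $P(1/2,1/3,\theta^*)$, where $\theta^*=\{-1,-5/6,-4/5\}$ & $8$\\
$B_6$ & $N(1,-4,\tau_{-1})$ & $8$\\
$B_7$ & $N(1,-5,\tau_{-1})$ & $9$\\
$B_8$ & $N(1,\sigma,\sigma)$ & $9$\\
$B_9$ & $N(\sigma,\sigma,\sigma)$ & $9$\\
$B_{10}$ & $N(\sigma,\sigma,\tau_{-3})$ & $9$
\end{tabular}
\end{center}
\end{teo}

The last five bricks are written in the chain-link coordinates
of~\cite[Section 5]{MP2}. By changing section and orientation one sees that
$P(\tau_i,\tau_j,\tau_l)$ is a copy of $B_4$ exactly when \emph{its three heights
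add up to $\pm\frac12$}.

\paragraph{Fillings of the chain-link}
The eight sets of slopes in the first column of Table~\ref{fill:table} are
called \emph{exceptional}. The second input is part
of~\cite[Theorems 1.1--1.3]{MP3}. The effect of the homeomorphisms on the
unfilled tori is determined in~\cite[Section 2 and Proposition 1.5]{MP3}, and
the list of non-hyperbolic fillings was confirmed in~\cite{MPR}.

\begin{teo}[\cite{MP3}]\label{chain:teo}
\begin{enumerate}
\item A partial or complete filling of $N$ is non-hyperbolic if and only if its
slopes include an exceptional set or form one of fourteen \emph{sporadic} triples.
\item The filling along an exceptional set is homeomorphic to the manifold shown
in Table~\ref{fill:table}, by a map that transforms the slopes $\alpha,\beta$ on
the unfilled tori as indicated.
\item A closed non-hyperbolic manifold given by a sporadic triple, or by a
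filling of $N(1,-4)$ or $N(1,-5)$, either appears in Table~\ref{closed:table}, or
is reducible, or is a non-geometric graph manifold.
\end{enumerate}
\end{teo}

In point 3 the reducible case is $N(1,-5,0)$. The non-geometric ones are
$N(1,-4,-3)$, $N(1,-5,-3)$, and the ten sporadic triples not shown in the table.

\begin{table}[ht]
\begin{center}\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c}
slopes & filled manifold & gluing\\\hline
$\infty$ & $T\times I$, with $\alpha$ on one end parallel to $1/\alpha$ on the other & \\
$-1$ & $P\big(\frac12,\frac{-1}{\alpha+3},\frac{-1}{\beta+3}\big)$ & \\
$-2$ & $P\big(\frac23,\frac{-1}{\alpha+2},\frac{-1}{\beta+2}\big)$ & \\
$-3$ & $P\big(\frac12,\frac1{\alpha+1},\bullet\big)\cup P\big(\frac12,\frac1{\beta+1},\bullet\big)$ & $1/x$\\
$0$ & $P(\alpha+2,\beta+2,\bullet)\cup P\big(\frac12,\frac13,\bullet\big)$ & $-1-1/x$\\
$1,1$ & $P(\alpha+1,\bullet,\bullet)$ & $1/x$\\
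$-\frac32,-\frac52$ & $P\big(\frac12,\frac13,\bullet\big)\cup P\big(\frac12,\frac1{\alpha+2},\bullet\big)$ & $-x/(1+x)$\\
$-4,-\frac12$ & $P\big(\frac12,\frac13,\bullet\big)\cup P\big(\frac12,\alpha,\bullet\big)$ & $1/(1+x)$
\end{tabular}
\caption{\footnotesize Exceptional fillings of $N$. The two tori $\bullet$ are glued
together, and the last column is the image in the second one of the slope $x$ of
the first.}\label{fill:table}
\end{center}
\end{table}

\begin{table}[ht]
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c}
filling & manifold & value\\\hline
$N(1,-4,\infty)$, $N(1,-4,0)$ & $L_{5,1}$ & $2$\\
$N(1,-4,-1)$ & $L_{10,3}$ & $3$\\
$N(1,-4,-2)$, $N(1,-4,-\frac12)$ & $(S^2,(2,1),(3,2),(3,2),-1)$ & $5$\\
$N(1,-4,1)$ & $T_{A_3}$ & $\le7$\\\hline
$N(1,-5,\infty)$ & $L_{6,1}$ & $3$\\
$N(1,-5,-1)$ & $(S^2,(2,1),(2,1),(4,3),-1)$ & $5$\\
$N(1,-5,-2)$ & $(S^2,(3,1),(3,2),(3,2),-1)$ & $6$\\
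$N(1,-5,1)$ & $T_{A_4}$ & $\le8$\\\hline
$N(1,2,2)$ & $(S^2,(2,1),(3,1),(7,1),-1)$ & $9$\\
$N(1,2,3)$ & $(S^2,(2,1),(4,1),(5,1),-1)$ & $8$\\
$N(1,2,4)$ & $(S^2,(3,1),(3,1),(4,1),-1)$ & $7$\\
$N(-4,-\frac32,-\frac32)$ & $T_{A_3}$ & $\le7$
\end{tabular}
\caption{\footnotesize Some closed fillings of $N$. The last four triples are
sporadic. The matrix $A_j$ has rows $(-j,1)$ and $(-1,0)$. The last column, used in
Section~\ref{seifert:sec}, is $|p,q|-2$, or $\Phi$, or
$\max\{6,\|A\|+5\}$.}\label{closed:table}
\end{center}
\end{table}

\section{Distances in the Farey tree}\label{farey:sec}
The markings of a torus are the triangles of the Farey tessellation, so they are
the vertices of the dual trivalent tree, whose edges are the flips. The markings
that contain a given slope form a line in the tree, and we identify the slope
with this line. For instance, the line $\infty$ consists of the $\tau_i$.

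A \emph{mark} is a marking or a slope, and $d$ denotes the distance between marks
as subsets of the tree. Thus a slope has distance $0$ from the markings that
contain it, and not $-1$ as in~\cite{MP2}. If $\theta$ is a marking and $m,m'$
are marks, then
\begin{equation}\label{triangle:eqn}
d(m,m')\le d(m,\theta)+d(\theta,m').
\end{equation}
The edge from $\tau_{i-1}$ to $\tau_i$ is dual to the geodesic from $i$ to
$\infty$. Therefore
\begin{equation}\label{step:eqn}
d(\tau_{i-1},x)-d(\tau_i,x)=\sgn(x-i)\qquad\text{for }x\in\Q.
\end{equation}
The group $\GL_2(\Z)$ acts on the tree by fractional linear maps, transitively on
the vertices.

\begin{lemma}\label{farey:lem}
\begin{enumerate}
\item $d(\tau_i,p/q)=|p-iq,q|$ and $d(\tau_{-1},p/q)=|p,-q|$.
\item If $0<q<p$, then $d(\tau_i,q/p)=|p,q|+|i|$ and
$d(\infty,q/p)=|p,q|=|p,p-q|$.
\item Every $A\in\GL_2(\Z)$ has an expression~(\ref{word:eqn}), and
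$m=d(\tau_0,A\tau_0)$. Hence $\|A\|$ is the minimum of $d(\theta,A\theta)$ over
all markings $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $D(x)=d(\tau_0,x)$ vanishes at $0,1,\infty$. It is invariant under
$x\mapsto1/x$ and $x\mapsto1-x$, which fix $\tau_0$. Both $x\mapsto x+1$ and
$x\mapsto-x$ send $\tau_{-1}$ to $\tau_0$, so for $x>0$ we get
from~(\ref{step:eqn}) that $D(x+1)=D(-x)=D(x)+1$. These are the rules defining
$|p,q|$, so $D(p/q)=|p,q|$. Point 1 follows by translation and reflection, and
point 2 by~(\ref{step:eqn}).

The stabilizer of $\tau_0$ consists of the twelve matrices $\pm S_iS_1^e$. The
matrix $J$ exchanges $\tau_0$ and $\tau_{-1}$, while $S_3,S_1,S_2$ send
$\tau_{-1}$ to itself and to the other two neighbours of $\tau_0$. So the images
of $\tau_0$ under the initial subwords of~(\ref{word:eqn}) that end in $J$ trace a
path without backtracking, and every such path from $\tau_0$ arises in this way.
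This proves point 3.
\end{proof}

\section{Simplification of assemblings}\label{layout:sec}
In this section $1\le n\le9$, and $M$ is closed, irreducible, and not one of the
$19$ closed bricks.

\paragraph{Layouts}
We replace realizations by a more flexible notion.

\begin{defn}
\emph{A \emph{layout} of $M$ is a non-empty finite family of disjoint tori, together
with a maximal tree in its dual graph. Each complementary \emph{piece} must be an
unmarked solid torus, or be identified with one of the bricks
$B_0,B_4,\ldots,B_{10}$ having complexity at most $n$. The tori not in the tree
are called \emph{closing}.}

\emph{Each side of a torus $T$ carries a mark, namely the marking of the brick or
the meridian of the solid torus on that side. The \emph{length} $\ell(T)$ is the
distance between the two marks. The \emph{weight} of a brick is its complexity,
and that of a solid torus is $-1$. The \emph{cost} of the layout is}
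$$\sum_{\rm pieces}{\rm weight}\ +\sum_{T\ \rm in\ the\ tree}\ell(T)\ +
\sum_{T\ \rm closing}\max\{6,\ell(T)+5\}.$$
\emph{A layout is \emph{admissible} if every solid torus is attached to a brick
along a torus of positive length.}
\end{defn}

By~(\ref{triangle:eqn}), moving a marking a distance $e$ raises the cost by at
most $e$. We use this constantly.

\begin{lemma}\label{compare:lem}
Every realization of $M$ gives a layout of no greater cost. Every admissible
layout gives a realization of the same cost.
\end{lemma}

\begin{proof}
In a realization, view $B_3$ as two copies of $B_0$ joined along a torus of length
$1$. View $B_1$ and $B_2$ as a solid torus joined to $B_0$ along a torus of length
$0$ and $1$ respectively. The self-assemblings give the closing tori.

Conversely, let $T$ be a torus of length $\ell$ in an admissible layout. If $T$
bounds a solid torus piece, insert $\ell-1$ copies of $B_3$ and mark the solid
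torus as $B_2$. If $T$ is another torus of the tree, insert $\ell$ copies. If $T$
is closing, insert $\max\{0,\ell-1\}$ copies and self-assemble.
\end{proof}

\paragraph{Optimal layouts}
A copy of $B_0$ that is not glued to itself can be collapsed. Its two boundary
tori, at least one of which is in the tree, merge into one, and the cost does not
increase by~(\ref{triangle:eqn}). Each of $B_4,\ldots,B_{10}$ has weight at least
its number of boundary tori, so it pays for the solid tori attached to it. It
follows that no layout costs less than $-2$.

Suppose $c_n(M)<\infty$. Among the layouts of least cost, we call \emph{optimal}
those with the smallest total number of $B_0$'s and $B_5$'s. An optimal layout
costs at most $c_n(M)$, and it contains no $B_0$ unless this is its only piece.
The next three lemmas restrict the ways in which its other bricks can be filled.

\begin{lemma}\label{B4:lem}
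In an optimal layout, the meridian of a solid torus attached to a $B_4$ meets the
fibre at least twice.
\end{lemma}

\begin{proof}
Let the solid torus be attached to the first boundary torus, which has length
$\ell$, and let $U$ be its union with the brick.

Suppose the meridian meets the fibre once. Choose the section so that the
meridian is $0$, and let $y_1,y_2,y_3$ be the heights of the markings. Then
$\ell=|y_1|-\frac12$. Moreover $U=T\times I$, with the slope $x$ on one end
parallel to $-x$ on the other. So its two markings are at distance
$$|y_2+y_3|\le|y_1|+\tfrac12=\ell+1.$$
Replacing $U$ by $B_0$ saves $\ell+2$ and moves one marking by at most $\ell+1$.
This contradicts optimality.

Suppose the meridian is the fibre. In the pair of pants take an arc from the first
boundary circle to itself that separates the other two. The annulus over it and
two meridian discs form a sphere. This sphere splits $U$ as a connected sum of
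two solid tori whose meridians are fibres, and it bounds a ball in $M$. So we get
a new layout of $M$ by discarding the pieces inside the ball and replacing $U$ by
one solid torus. Its meridian lies in the marking it replaces, so no length
increases. Let the new solid torus take the place of the old one in the count of
weights. Every discarded brick pays for the solid tori attached to it, and our
$B_4$, of weight $3$, has at most one more to pay for. So the cost drops, a
contradiction.
\end{proof}

\begin{lemma}\label{B5:lem}
Let $L_x$ be the layout made of $B_5$ and a solid torus with meridian $x$. If
$L_x$ is optimal, then $x=q/p-1$ with $p/q>5$. For every such $x$, the layout $L_x$
gives $\big(S^2,(2,1),(3,1),(p,q),-1\big)$ and costs $|p,q|+2$.
\end{lemma}

\begin{proof}
The cost of $L_x$ is $7+d(\theta^*,x)$. Filling $P(\tau_0,\tau_0,\tau_{-1})$ along
$\frac12,\frac13,x$ gives the same manifold at cost $3+d(\tau_{-1},x)$. The path
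from $\tau_{-1}$ to $\theta^*$ runs through the markings
$$\theta_j=\big\{-1,\,-1+\tfrac1{j+1},\,-1+\tfrac1j\big\},\qquad j=1,\ldots,5,$$
and its last edge is dual to the geodesic from $-1$ to $-\frac45$. If
$x\notin(-1,-\frac45)$, then $d(\theta_4,x)\le d(\theta^*,x)$, so
$d(\tau_{-1},x)\le4+d(\theta^*,x)$ and $L_x$ is not optimal. Otherwise $x=q/p-1$
with $p/q>5$, and $d(\theta^*,x)=d(\tau_{-1},x)-5=|p,q|-5$.
\end{proof}

\begin{lemma}\label{N:lem}
In an optimal layout, consider the union of a $B_8$, $B_9$, or $B_{10}$ with the
solid tori attached to it. The slopes that describe this union as a filling of
$N$ include no exceptional set.
\end{lemma}

\begin{proof}
Allow for a moment a piece $N(\sigma,\sigma,\sigma)$ of weight $8$. It can replace
our brick without raising the cost. For $B_{10}$ this moves one marking by $1$.
For $B_8$ we add a solid torus with meridian $1$, and $8-1+d(\sigma,1)=9$.

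Suppose now that an exceptional set $E$ is filled. The new piece and the solid
tori of $E$ together cost $8+\sum_{x\in E}(d(\sigma,x)-1)$. This is the column
`before' of Table~\ref{cost:table}, because $d(\sigma,x)$ is $0$ for
$x=\infty,-1,-2$, it is $1$ for $x=-3,0,-\frac32$, and it is $2$ for
$x=1,-4,-\frac12,-\frac52$.

Replace their union by the manifold of Table~\ref{fill:table}, marking each copy
of $P$ as in Table~\ref{cost:table}. The heights always add up to $\pm\frac12$, so
these are copies of $B_4$. The gluings match the markings: $1/x$ preserves both
$\tau_0$ and $\tau_{-1}$, the maps $-1-1/x$ and $-x/(1+x)$ preserve $\tau_{-1}$,
and $1/(1+x)$ sends $\tau_{-1}$ to $\tau_0$. A solid torus with meridian $\frac12$
contributes $0$, and one with meridian $\frac13$ or $\frac23$ contributes $1$. For
$E=\{1,1\}$ there is a closing torus, which contributes $6$.

On the unfilled tori the new markings are the images of $\sigma$, except in the
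first two rows. In the first row we use one $B_0$ and move one marking by $2$. In
the second we move two markings by $1$. So the new cost is at most the column
`after', which is always smaller than `before'. This contradicts optimality.
\end{proof}

\begin{table}[ht]
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|c|c}
$E$ & image of $\sigma$ & markings of the copies of $P$ & before & after\\\hline
$\infty$ & $\{-1,-\frac12,0\}$ & none & $7$ & $2$\\
$-1$ & $\{-1,-\frac12,0\}$ & $(\tau_0,\tau_{-1},\tau_{-1})$ & $7$ & $3+2$\\
$-2$ & $\tau_{-1}$ & $(\tau_0,\tau_{-1},\tau_{-1})$ & $7$ & $3+1$\\
$-3$ & $\tau_{-1}$ & $(\tau_0,\tau_{-1},\tau_{-1})$ twice & $8$ & $6$\\
$0$ & $\tau_0$ & $(\tau_0,\tau_0,\tau_{-1})$ twice & $8$ & $6+1$\\
$1,1$ & $\tau_{-1}$ & $(\tau_{-1},\tau_0,\tau_0)$ & $10$ & $3+6$\\
$-\frac32,-\frac52$ & $\tau_0$ & $(\tau_0,\tau_0,\tau_{-1})$ twice & $9$ & $6+1$\\
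$-4,-\frac12$ & $\tau_{-2}$ & $(\tau_0,\tau_0,\tau_{-1})$, $(\tau_0,\tau_{-2},\tau_0)$ & $10$ & $6+1$
\end{tabular}
\caption{\footnotesize The substitutions of Lemma~\ref{N:lem}.}\label{cost:table}
\end{center}
\end{table}

\paragraph{Blocks}
A \emph{block} of a layout is the union of a brick other than $B_0$ and the solid
tori attached to it.

\begin{prop}\label{types:prop}
An optimal layout is of one of the following types:
\begin{itemize}
\item[(a)] two solid tori;
\item[(b)] one $B_0$ glued to itself;
\item[(c)] a single closed block;
\item[(d)] a union of blocks along incompressible tori. Here the blocks on $B_4$
and $B_5$ are Seifert manifolds other than the solid torus and $T\times I$, and
the remaining blocks are hyperbolic.
\end{itemize}
\end{prop}

\begin{proof}
Outside cases (a), (b), (c), the manifold $M$ is a union of blocks with non-empty
boundary. A block on $B_5$ is $B_5$ itself. By Lemma~\ref{B4:lem}, a block on
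$B_4$ fibres over a sphere with $3-j$ holes and has $j\le2$ exceptional fibres.
The other blocks are hyperbolic by Lemma~\ref{N:lem} and
Theorem~\ref{chain:teo}-(1). So every block has incompressible boundary, and the
tori between blocks are incompressible in $M$.
\end{proof}

\section{Complexity on hyperbolic manifolds}\label{hyp:sec}

\begin{proof}[Proof of \ref{hyp:teo}]
Since $M$ is hyperbolic, an optimal layout is of type (c), and by
Lemmas~\ref{B4:lem} and~\ref{B5:lem} its brick is one of $B_6,\ldots,B_{10}$. In
particular $c_n(M)=\infty$ for $n\le7$. The markings of these bricks consist of
exceptional slopes, so every layout of $M$ made of one of them and solid tori is
admissible. By Lemma~\ref{compare:lem}, $c_n(M)$ is the least cost of such a
layout.

For $n=8$ only $B_6$ is available, and filling it along $p/q$ costs
$7+d(\tau_{-1},p/q)=7+|p,-q|$. For $n=9$ let $M=N(\alpha_1,\alpha_2,\alpha_3)$ and
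$$\lambda=\sum_i d(\sigma,\alpha_i)=\sum_i|p_i+2q_i,q_i|.$$
We have $d(\sigma,1)=d(\sigma,-4)=2$ and $d(\sigma,-5)=3$. By~(\ref{step:eqn}) the
possible costs are, up to permutation of the slopes,
$$\begin{array}{lll}
B_9:&6+\lambda,\\
B_{10}:&6+\lambda+\sgn(\alpha_3+2),\\
B_8:&5+\lambda&\text{if }\alpha_1=1,\\
B_6,B_7:&3+\lambda-\sgn(\alpha_3+1)&\text{if }\alpha_1=1,\ \alpha_2\in\{-4,-5\}.
\end{array}$$
No $\alpha_i$ is $\infty$, $-2$, or $-1$, so the least of these is
$g+\lambda=h(\alpha_1,\alpha_2,\alpha_3)$.
\end{proof}

\section{Complexity on non-hyperbolic manifolds}\label{seifert:sec}

\paragraph{The block with two fibrations}
The twisted $I$-bundle over the Klein bottle is $P$ filled along $\frac12$ and
$-\frac12$. On its boundary, $\infty$ is the fibre over the disc. The slope $0$ is
the fibre over the M\"obius strip, and $\infty$ bounds a section of this second
fibration. We denote by $Z$ the block obtained by marking $P$ with heights
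$(\frac12,-\frac12,\pm\frac12)$. It costs $3$, and its boundary marking contains
both $0$ and $\infty$. So this marking has height $\pm\frac12$ also with respect
to the fibration over the M\"obius strip, and both signs occur.

Consider any block made of a $B_4$ and two solid tori whose meridians meet the
fibre twice. Choose the section so that the meridians are $\frac12$ and
$-\frac12$, and change the heights from $(y_1,y_2,y_3)$ to
$(\frac12,-\frac12,y_1+y_2+y_3)$. This saves $|y_1-\frac12|+|y_2+\frac12|$ and
moves the third marking by $|y_1+y_2|$, which is no more. \emph{We may therefore
assume that every such block in an optimal layout is a copy of $Z$.}

\paragraph{Fibred layouts}
Fix a Seifert fibration of $M$ with $k\ge\chi(F)$. We call a layout \emph{fibred}
if it comes from cutting $F$ into $k$ discs, one around each exceptional point,
and some pairs of pants and M\"obius strips. Over these we must have respectively
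solid tori, copies of $B_4$ with the product fibration, and copies of $Z$. Each
such $Z$ is treated as a single piece of weight $3$.

\begin{prop}\label{fibred:prop}
Every fibred layout costs at least $\Phi$. If $k>\chi(F)$ and $n\ge3$, there is an
admissible fibred layout that costs exactly $\Phi$.
\end{prop}

\begin{proof}
Let there be $b$ pairs of pants, $z$ M\"obius strips, and $s$ closing tori. The
Euler characteristics of $F$ and of the dual graph give
$$b=k-\chi(F),\qquad z+2s=2-\chi(F).$$

Let $X$ range over the $b+z$ pieces that are not solid tori. Place the extra disc
in the definition of the Seifert parameters under one of them, $X_0$. On each
$\partial X$ use the coordinates given by the section in that definition. The
markings are of the correct type exactly when, for some signs $\varepsilon_X$,
\begin{equation}\label{piece:eqn}
\text{sum of the heights on }\partial X=
\begin{cases}\varepsilon_X/2&\text{if }X\ne X_0,\\
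\varepsilon_X/2-t&\text{if }X=X_0.\end{cases}
\end{equation}
The term $-t$ appears because the section extends over $X_0$ only after $t$ has
been moved from the extra torus to $\partial X_0$.

To each torus $T$ we associate an integer $u_T$. If $T$ bounds the $i$-th solid
torus and its marking has height $y$, set $u_T=\frac12-y$. Then
$\ell(T)=|p_i,q_i|+|u_T|$ by Lemma~\ref{farey:lem}-(2). Otherwise $T$ has two
markings, of heights $y$ and $y'$ in opposite coordinates. Set $u_T=-y-y'$, so that
$\ell(T)=|u_T|$. Adding the equations~(\ref{piece:eqn}) we get
\begin{equation}\label{euler:eqn}
t+\frac k2=\sum_Tu_T+\frac12\sum_X\varepsilon_X.
\end{equation}
Now put
$$W=\sum_{T\ \rm in\ the\ tree}|u_T|+\sum_{T\ \rm closing}\max\{0,|u_T|-1\},
\qquad R=s+\frac{b+z}2=\frac k2+1-\chi(F).$$
The cost of the layout is
$$3b+3z+6s+\sum_i\big(|p_i,q_i|-1\big)+W=
6\big(1-\chi(F)\big)+\sum_i\big(|p_i,q_i|+2\big)+W.$$
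The right-hand side of~(\ref{euler:eqn}) is at most $W+R$. So
$W\ge\max\{0,t-1+\chi(F)\}$, which is the first assertion.

If $k>\chi(F)$, then $F$ minus $k$ discs can be cut into pairs of pants and
M\"obius strips. Choose such a decomposition and a maximal tree. With arbitrary
signs $\varepsilon_X$, with $|u_T|\le1$ on the closing tori, and with $u_T=0$ on the
others, the right-hand side of~(\ref{euler:eqn}) takes all the values
$-R,-R+1,\ldots,R$. One of them is $\min\{t+k/2,R\}$, because $t+k/2\ge0$. Choose
it, and add $\max\{0,t-1+\chi(F)\}$ to one $u_T$. Then~(\ref{euler:eqn}) holds and
$W=\max\{0,t-1+\chi(F)\}$.

It remains to find the markings. Take any heights giving these $u_T$. The errors in
the equations~(\ref{piece:eqn}) are integers, and they add up to zero
by~(\ref{euler:eqn}). Changing $(y,y')$ to $(y+1,y'-1)$ on a torus keeps $u_T$
fixed and transfers one unit of error between the adjacent pieces. By
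connectedness all the errors can be removed. The layout is admissible because
$|p_i,q_i|\ge1$.
\end{proof}

\paragraph{Computation of $c_n$}
We can now prove the main result.

\begin{proof}[Proof of \ref{main:teo}]
\emph{Small $n$.} For $n=0$, after dropping superfluous copies of $B_0$, a
realization consists of two solid tori or of one self-assembled $B_0$. The second
kind costs $6$ and gives exactly the $T_A$ with $\|A\|\le1$. In the first kind
the meridians are at distance at most $2$, so they meet at most three times.
Conversely, on a torus marked by $\tau_0$, the pairs of meridians $(0,\infty)$,
$(\frac12,\infty)$, and $(-1,2)$ give $S^3$, $\RP^3$, and $L_{3,1}$. This proves
point 1 and all the assertions on $c_0$. For $n=1,2$ an optimal layout is of type
(a) or (b), so $c_n(M)=\infty$ in point 4. From now on $n\ge1$, and $M$ is as in
point 2, 3, or 4.

\emph{Upper bounds.} By Lemma~\ref{compare:lem} it is enough to exhibit admissible
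layouts. For $L_{p,q}$ take solid tori with meridians $\infty$ and $q/p$. Put
between them a $B_0$ marked by an interior vertex of the shortest path joining
these lines. The cost is $|p,q|-2$. For $T_A$ glue $B_0$ to itself along a torus of
length $\|A\|$, at cost $\max\{6,\|A\|+5\}$. For genuine $M$ use
Proposition~\ref{fibred:prop}, or Lemma~\ref{B5:lem} in the exceptional case. The
layout $L_x$ is admissible unless $p/q=6$, and then $M$ is a torus bundle.

\emph{Lower bounds.} We show that an optimal layout costs at least the stated
value, going through the types of Proposition~\ref{types:prop}.

\emph{Type (a).} Here $M$ is a lens space, the meridians are $\infty$ and $q/p$ in
suitable coordinates, $M=L_{p,q}$, and the cost is $|p,q|-2$. This number depends
only on $M$, by Proposition~\ref{classical:prop}-(4). Indeed, replacing $q$ by
$p-q$ does not affect it, and replacing $q$ by its inverse modulo $p$ only
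exchanges the two meridians.

\emph{Type (b).} Here $M=T_A$ and the torus has length $d(\theta,A'\theta)$ with
$A'$ conjugate to $A^{\pm1}$. So the cost is at least $\max\{6,\|A\|+5\}$.

\emph{Type (c) on $B_6,\ldots,B_{10}$.} On $B_6$ the cost is at least $7$, and on
$B_7$ at least $8$. On the other three bricks the triple of slopes is sporadic by
Lemma~\ref{N:lem}, so all lengths are positive and the cost is at least $9$. By
Theorem~\ref{chain:teo}-(3), $M$ appears in the first, second, or third part of
Table~\ref{closed:table} respectively, and the values there are at most $7$, $8$,
and $9$. For the torus bundles in the table we use that $A_j\tau_0=\tau_{j-1}$, so
$\|A_j\|\le j-1$.

\emph{Type (c) on $B_4$ or $B_5$.} By Lemmas~\ref{B4:lem} and~\ref{B5:lem}, $M$ fibres
over $S^2$ with three exceptional fibres, so it is not a lens space. On $B_4$ the
layout is fibred and costs at least $\Phi$. On $B_5$ we have $n\ge8$, the
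parameters are those of the exception in point 4, and the cost is $|p,q|+2$. For
genuine $M$ we conclude by Proposition~\ref{classical:prop}-(1).

If $M=T_A$, the torus fibre is horizontal, since vertical tori compress. So $A$ has
finite order and fixes a vertex or an edge of the Farey tree, whence $\|A\|\le1$.
Moreover $(p_1,p_2,p_3)$ is $(2,3,6)$, $(2,4,4)$, or $(3,3,3)$. The cost is then at
least $\Phi\ge\sum|p_i,q_i|\ge6$ on $B_4$, and at least $7$ on $B_5$.

\emph{Type (d).} Here $M$ is not a lens space. Suppose $M=T_A$. The groups of the
blocks inject in the solvable group $\pi_1(M)$, so every block is a $Z$, and there
are two of them. The slope that vanishes in $H_1(Z;\Q)$ is the fibre over the
M\"obius strip. Since $H_1(M;\Q)\ne0$, the Mayer--Vietoris sequence shows that these
slopes agree on the two sides. So $M=(K,t)$, where $K$ is the Klein bottle and
$t\ge0$, and the layout is fibred. It costs at least $\Phi=\max\{6,t+5\}$. As
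$(K,t)$ has monodromy $-\mat1t01$, we have $\|A\|\le t$, and we are done.

Suppose $M$ is genuine, and apply Proposition~\ref{classical:prop}-(2) to the tori
between the blocks. If they are horizontal, then
$M=\big(\RP^2,(2,1),(2,1),-1\big)$ and $\Phi=6$. The blocks are two copies of $Z$,
so the cost is at least $6$.

If the tori are vertical, no block is hyperbolic. By
Proposition~\ref{classical:prop}-(3), we can assume that each block either has
the fibration coming from $P$, or is a $Z$ fibred over the M\"obius strip. So all
markings contain the fibre, except for the markings $\theta^*$ of the copies of
$B_5$. Replace all these copies at once by the block $P(\frac12,\frac13,\tau_{-1})$
built on $B_4$, which costs $4$ instead of $8$. On each torus between blocks, this
replaces the markings by their nearest points on the line of the fibre.
Projection to a line in a tree does not increase distances, so no length
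increases. By optimality there was no $B_5$. Hence the layout is fibred, and it
costs at least $\Phi$.

\emph{Large $n$.} Let $\|A\|\le1$ and $n>9$. A realization of $T_A$ of cost less than
$6$ would use only bricks of complexity less than $6$, contradicting
$c_9(T_A)=6$. So $c_n(T_A)=6$.
\end{proof}

\paragraph{The remaining Sol manifolds}
A closed irreducible geometric manifold that is not hyperbolic, Seifert, or a
torus bundle is a Sol manifold made of two twisted $I$-bundles over the Klein
bottle. Such manifolds are not covered by the formulae of~\cite{MP2}, but the
proof above applies to them. On the common boundary, each $I$-bundle determines an
edge of the Farey tree, whose ends are the two markings containing both its
fibres. Call these edges $e$ and $e'$.

\begin{prop}
For such a manifold, $c_n=\infty$ if $n\le2$. If $3\le n\le9$, then $c_n$ is the
minimum of $6+d(e,e')$ over its splittings into two twisted $I$-bundles.
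\end{prop}

\begin{proof}
Two copies of $Z$, marked by the nearest ends of $e$ and $e'$, form an admissible
layout of cost $6+d(e,e')$. Conversely, types (a), (b), and (c) give no geometric
manifolds other than Seifert manifolds, torus bundles, and hyperbolic manifolds.
So an optimal layout is of type (d), and $n\ge3$. As the fundamental group is
solvable, the layout consists of two copies of $Z$, and it costs at least
$6+d(e,e')$.
\end{proof}

\end{document}
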